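\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{Interior regularity for convexifying equations and a gradient flow that finds true global minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that viscosity solutions of the convexifying equation
$\partial_tu=\min(0,\lambda_1(D^2u))$, and of a class of similarly degenerate
equations, are semiconvex and Lipschitz continuous in the interior. This
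regularity is optimal and the constants do not depend on the dimension.
Discontinuous initial data are thus regularized at once. When the datum agrees
with its convex envelope outside a ball, the negative part of the Hessian
decays exponentially, both for this equation and for Vese's original one. We
deduce that a tilted non-autonomous gradient flow converges to a global
minimizer of the lower semicontinuous datum itself.
\end{abstract}

\section{Introduction}

Vese \cite{vese} proposed to compute the convex envelope $u_0^{**}$ of a
function $u_0$ as the large time limit of the solution of
\begin{equation}\label{vese}
\partial_tu=\sqrt{1+|\nabla u|^2}\,\min(0,\lambda_1(D^2u))
\end{equation}
starting from $u_0$. Here $\lambda_1\le\dots\le\lambda_d$ are the eigenvalues
of a symmetric matrix. Carlier and Galichon \cite{cg} studied the variant
\begin{equation}\label{cee}
\partial_tu=\min(0,\lambda_1(D^2u))
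\end{equation}
by stochastic control. For superlinear $C^{1,1}$ data that agree with their
envelope outside a ball, they proved that $C^{1,1}$ bounds are propagated, that
the convergence is exponential, and that the trajectories of
$\dot x=-\nabla u(t,x)$ tend to minimizers of $u_0^{**}$. Blanc, Esteve and
Rossi \cite{ber} later obtained well-posedness and exponential convergence for
the Dirichlet problem for $\partial_tu=\lambda_j(D^2u)$. On the elliptic side,
see Oberman \cite{ob} for the obstacle problem solved by $u_0^{**}$, and
Birindelli, Galise and Ishii \cite{bgi} for Lipschitz estimates.

There are reasons to doubt that \eqref{cee} can create any regularity. The
equation diffuses in at most one direction, and in none where $u$ is convex.
Moreover, as Alfaro and Birindelli \cite{ab} observed, equations of this kind
can reduce to pure transport on radial functions.

\smallskip

Our first main result is that \eqref{cee} nevertheless has a regularizing
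effect. Any continuous viscosity solution on $[-r^2,0]\times\overline B_r$
satisfies, on $[-r^2/4,0]\times B_{r/2}$,
\begin{equation}\label{intro}
\partial_tu\ge-\frac{C\delta}{r^2},\qquad D^2u\ge-\frac{C\delta}{r^2}\,I,
\qquad \delta:=\max_{\overline B_r}\big(u(-r^2,\cdot)-u(0,\cdot)\big),
\end{equation}
where $C$ is an absolute constant. The right-hand sides involve neither the
dimension, nor a modulus of continuity, nor the oscillation of $u$ in space.
The result covers $\partial_tu=\lambda_1(D^2u)$ too, and a variant covers the
equation associated with rank-one convex envelopes. To our knowledge, these
interior estimates are new.

Estimate \eqref{intro} is of Aronson--B\'enilan type \cite{arb}, and the idea of
comparing a solution with its rescalings goes back to B\'enilan and Crandall
\cite{bc}. Their argument needs an operator that is homogeneous of degree other
than one, so it does not apply here. We use instead a loop. A bound on
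$\partial_tu$ gives semiconvexity, semiconvexity controls the effect of a
dilation in space, and comparison with the dilated solution returns a better
bound on $\partial_tu$.

Our second main result is that the negative part of $D^2u$ decays exponentially,
at a rate independent of the dimension. It requires no smoothness of $u_0$ and
applies to both \eqref{vese} and \eqref{cee}. This lets us return to global
minimization. A minimizer of $u_0^{**}$ need not minimize $u_0$. We show that,
after adding a vanishing tilt in almost any direction, all the trajectories of
the gradient flow converge to a global minimizer of $u_0$, even when $u_0$ is
only lower semicontinuous. Selection by a slowly vanishing perturbation is a
known device in convex optimization \cite{ac,acz}. What makes it usable here is
the decay of the semiconvexity constant.

We do not seek sharp constants or rates. For \eqref{vese} we only obtain a global
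version of \eqref{intro}. Finally, the flow requires the solution of a PDE in
$\R^d$, so we make no claim about computational complexity.

\smallskip

Section \ref{seceq} describes the equations, and section \ref{secsc} sets up the
control formula for discontinuous data. The interior estimates are proved in
section \ref{secreg}. Sections \ref{secexp} and \ref{secflow} deal with
exponential decay and with the gradient flow.

\section{Convexifying evolution equations}\label{seceq}

We consider
\begin{equation}\label{eq}
\partial_tu=F(D^2u),
\end{equation}
where $F$ is a nondecreasing function on symmetric $d\times d$ matrices such
that, for some $k\ge1$,
\begin{equation}\label{F0}
F(bX)=bF(X),\qquad F(X+bI)\le F(X)+kb\qquad\text{for all $X$ and all }b\ge0.
\end{equation}
Such an $F$ is Lipschitz continuous. It need not be convex or concave. The
convexifying character of the equation is expressed by
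\begin{equation}\label{F1}
F(X)\le\lambda_1(X),
\end{equation}
or by the weaker condition
\begin{equation}\label{F2}
F(X)\le X_{ii},\qquad i=1,\dots,d.
\end{equation}
The operators $\min(0,\lambda_1)$ and $\lambda_1$ satisfy \eqref{F0} and
\eqref{F1} with $k=1$, and so does $\sum_i\min(0,\lambda_i)$ with $k=d$. When
$\R^d$ is a space of matrices, one obtains the operator of rank-one
convexification (see \cite{or}) by replacing $\lambda_1(X)$ in \eqref{cee} with
the minimum of $Xe\cdot e$ over unit rank-one matrices $e$. It satisfies
\eqref{F0} and \eqref{F2} with $k=1$.

Solutions, subsolutions and supersolutions are always continuous and understood
in the viscosity sense. A solution on a compact set means a solution on some
neighborhood of it. We use the following standard facts, for which we refer to
\cite{cil}.
\begin{itemize}
\item Comparison holds for \eqref{eq} and for \eqref{vese}: a subsolution that
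lies below a supersolution on the parabolic boundary of a bounded cylinder does
so in the whole cylinder \cite[Theorem 8.2]{cil}.
\item Locally uniform limits of solutions are solutions. Solutions of
\eqref{vese} and \eqref{cee} are nonincreasing in time.
\item The subsolution inequality remains valid at a point where $u-\varphi$ has
a local maximum relative to earlier or equal times only.
\item If $\partial_tu\le\partial_{ee}u$ for a unit vector $e$, then the
restriction of $u$ to any line parallel to $e$ is a subsolution of the heat
equation. (Make the maximum strict and add to the test function a large multiple
of the squared distance to the line. This changes neither $\partial_t$ nor
$\partial_{ee}$.)
\end{itemize}

We write $Q_r(t_0,x_0)=[t_0-r^2,t_0]\times\overline B_r(x_0)$ and
$Q_r=Q_r(0,0)$. A function $w$ is \emph{$m$-semiconvex} if
$w+\frac m2|\cdot|^2$ is convex. Since our solutions are not known beforehand to
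be Lipschitz in time, we work with a relaxed form of $\partial_tu\ge-m$.

\begin{defi}
Let $\alpha,m\ge0$. A function $u$ satisfies $\DD(\alpha,m)$ on a product
$J\times B$ if
\[
u(s,x)\le u(t,x)+\alpha+m(t-s)\qquad\text{for all $x\in B$ and all $s\le t$ in }J.
\]
\end{defi}

For every $\alpha>0$, a continuous function on a compact cylinder satisfies
$\DD(\alpha,m)$ for some finite $m$, by uniform continuity. Our arguments will
improve $m$ without increasing $\alpha$.

\section{Stochastic control with discontinuous data}\label{secsc}

Let $W$ be a $d$-dimensional Brownian motion. Denote by $\M_t$ the weakly closed
convex hull of the laws of $\int_0^t\sqrt2\,\sigma_s\,dW_s$, where $\sigma$ is
progressively measurable and $\tr(\sigma\sigma^T)\le1$. The elements of $\M_t$
are centered and have second moment at most $2t$, so $\M_t$ is weakly compact.
We assume that
\begin{equation}\label{H0}
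u_0\text{ is lower semicontinuous, locally bounded, and has an affine minorant,}
\end{equation}
and we set
\begin{equation}\label{rep}
u(t,x):=\min_{\mu\in\M_t}\int u_0(x+y)\,d\mu(y).
\end{equation}
When $u_0$ is bounded and Lipschitz, passing to the closed convex hull does not
change the infimum. Then \eqref{rep} is the formula of \cite{cg}, and it is
classical \cite{fs} that $u$ is continuous up to $t=0$ and solves \eqref{cee}.

\begin{lem}\label{approx}
Under \eqref{H0}, one has $u_0^{**}\le u\le u_0$, and $u(t,x)\to u_0(x)$ as
$t\to0$ for every $x$. Moreover, $u$ is the pointwise limit of a nondecreasing,
locally uniformly bounded sequence of solutions of \eqref{cee}.
\end{lem}

\begin{proof}
The bounds follow from Jensen's inequality and from the choice $\sigma=0$.
Subtracting an affine function, we may suppose that $u_0\ge0$. The functions
\[
u_0^n(x)=\min\Big(n,\ \inf_y\,(u_0(y)+n|x-y|)\Big)
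\]
are bounded, Lipschitz, and increase to $u_0$. Let $u^n\le u$ be the
corresponding solutions. Given $(t,x)$, choose a minimizer $\mu_n$ for
$u^n(t,x)$ and a cluster point $\mu\in\M_t$ of $(\mu_n)$. For every $j$,
\[
\lim_nu^n(t,x)\ge\int u_0^j(x+y)\,d\mu(y),
\]
and monotone convergence gives $\lim_nu^n=u$. Finally,
$\liminf_{t\to0}u(t,x)\ge u_0^n(x)$ for every $n$.
\end{proof}

At this stage $u$ is only known to be lower semicontinuous.

\section{Interior regularity}\label{secreg}

We need three lemmas. The first turns a bound in time into an approximate
convexity inequality.

\begin{lem}\label{box}
Let $e_1,\dots,e_n$ be orthonormal and let
$P=\{z_0+\sum_ia_ie_i:\ 0\le a_i\le L_i\}$. Let $\tau>0$, and assume that
$\partial_tu\le\partial_{e_ie_i}u$ near $[t-\tau,t]\times P$ for each $i$. Assume
also that $u$ satisfies $\DD(\alpha,m)$ on this set and that
\begin{equation}\label{bottom}
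u(t-\tau,\cdot)\le u(t,\cdot)+m\tau\quad\text{on }P.
\end{equation}
Let $\ell$ be the function on $P$ that is affine in each $a_i$ and agrees with
$u(t,\cdot)$ at the vertices, and let $q=\frac12\sum_ia_i(L_i-a_i)$. Then
\[
u(s,z)\le\ell(z)+\alpha+m\,(t-s+q(z))\qquad\text{on }[t-\tau,t]\times P.
\]
\end{lem}

\begin{proof}
Take $m<m'<m''$ and set $\varphi(s,z)=\ell(z)+m'(t-s)+m''q(z)$. Let
$(\bar s,\bar z)$ maximize $u-\varphi$ on $[t-\tau,t]\times P$. By
\eqref{bottom}, $(u-\varphi)(t-\tau,z)<(u-\varphi)(t,z)$, so $\bar s>t-\tau$.

If $\bar z$ were not a vertex, it would be interior to a segment of $P$ parallel
to some $e_i$. The subsolution inequality on that segment would give
\[
-m'=\partial_s\varphi\le\partial_{e_ie_i}\varphi=-m'',
\]
which is false. Hence $\bar z$ is a vertex, and $\DD(\alpha,m)$ shows that the
maximum is at most $\alpha$. It remains to let $m',m''\to m$.
\end{proof}

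The second lemma provides the gain: the error $2b\eps$ allowed by its hypothesis
at the point $(\eps,0)$ is reduced to order $b\eps^2$.

\begin{lem}\label{gain}
Assume \eqref{F0}. Let $v$ be a subsolution and $w$ a supersolution of
\eqref{eq} on $[0,\eps]\times\overline B_1$. Suppose that, for some $a\in\R$ and
$b\ge0$,
\[
v(t,x)\le w(t,x)+a+b\Big(2t+\frac\eps2|x|^2\Big)
\quad\text{on }[0,\eps]\times\overline B_1.
\]
Then $v(\eps,0)\le w(\eps,0)+a+5kb\eps^2$.
\end{lem}

\begin{proof}
By \eqref{F0}, the function $w+a+\frac52b\eps(|x|^2+2kt)$ is a supersolution. It
lies above $v$ on the parabolic boundary, because $t\le\eps|x|^2$ there. We
conclude by comparison.
\end{proof}

The third lemma is a form of the usual absorption argument.

\begin{lem}\label{absorb}
Let $v$ be continuous on $Q_1$ and let $A\ge0$. Suppose that, whenever $v$
satisfies $\DD(\alpha,m)$ on a cylinder
$[t-2\rho^2,t]\times\overline B_\rho(x)\subset Q_1$, one has
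\begin{equation}\label{step}
v(s,x)\le v(t,x)+\alpha+\Big(\frac m8+\frac A{\rho^2}\Big)(t-s)
\qquad\text{for all }s\in[-1,t].
\end{equation}
Then $v$ satisfies $\DD(0,128A)$ on $Q_{3/4}$.
\end{lem}

\begin{proof}
Fix $\alpha>0$ and set $r_n=1-2^{-n-2}$. Let $m_n$ be the least $m\ge0$ for which
$\DD(\alpha,m)$ holds on $Q_{r_n}$. The sequence $(m_n)$ is bounded, since $v$ is
continuous on $Q_1$. If $(t,x)\in Q_{r_n}$ and $\rho=2^{-n-3}$, then
$[t-2\rho^2,t]\times\overline B_\rho(x)\subset Q_{r_{n+1}}$. Hence
\[
m_n\le\tfrac18m_{n+1}+4^{n+3}A .
\]
Iterating gives $m_0\le8^{-n}m_n+128A$ for all $n$, so $m_0\le128A$. This bound
does not depend on $\alpha$, and we let $\alpha\to0$.
\end{proof}

We can now prove the first main result.

\begin{thm}\label{main}
Assume \eqref{F0} and \eqref{F1}. Let $u$ be a solution of \eqref{eq} on
$Q_r(t_0,x_0)$, and set
\[
\delta:=\max\big\{u(s,x)-u(t,x):\ (s,x),(t,x)\in Q_r(t_0,x_0),\ s\le t\big\}.
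\]
Then, with $C=10^6k^2$, the function $u$ satisfies $\DD(0,C\delta/r^2)$ on
$Q_{r/2}(t_0,x_0)$ and is $C\delta/r^2$-semiconvex in $x$ there.
\end{thm}

\begin{proof}
The equation is invariant under translations and parabolic dilations, so we may
suppose that the cylinder is $Q_1$. Set $\eps=1/(40k)$. We shall check
\eqref{step} with $A=(\frac18+3\eps^{-2})\delta$.

Let $u$ satisfy $\DD(\alpha,m)$ on a cylinder of radius $\rho$ as in lemma
\ref{absorb}. After another translation and dilation, this cylinder becomes
$[\eps-2,\eps]\times\overline B_1$. On it, $u$ satisfies $\DD(\delta,0)$ and
$\DD(\alpha,\mu)$, where
\[
\mu:=m\rho^2+\delta .
\]
By \eqref{F1}, lemma \ref{box} applies to segments of any direction. We use it
twice, with $\tau=1$, for $t\in[0,\eps]$ and $|x|\le1$.

First take the segment $[0,x]$, with both constants of the lemma equal to
$\delta$. Since $q\le1/8$, we get
\begin{equation}\label{coarse}
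u(t,(1-\eps)x)\le(1-\eps)u(t,x)+\eps u(t,0)+2\delta .
\end{equation}
Next let $0<\eta\le\eps$ and $\theta=1-\eta$. Take the short segment
$[(1-\eps)x,x]$, with the constants $\alpha$ and $\mu$. Condition \eqref{bottom}
holds because $\mu\ge\delta$. At the point $\theta x$ of this segment,
\begin{equation}\label{fine}
\ell(\theta x)=\frac\eta\eps\,u(t,(1-\eps)x)+\Big(1-\frac\eta\eps\Big)u(t,x),
\qquad q(\theta x)\le\frac{\eta\eps}2|x|^2 .
\end{equation}
We evaluate the conclusion of the lemma at $s=\theta^2t$, for which
$t-s\le2\eta t$. Using \eqref{coarse} and $u(t,0)\le u(\eps,0)+\delta$, we obtain
\begin{equation}\label{dil}
u(\theta^2t,\theta x)\le\theta u(t,x)+\eta u(\eps,0)+\alpha+\frac{3\eta\delta}\eps
+\eta\mu\Big(2t+\frac\eps2|x|^2\Big).
\end{equation}
Both $u(\theta^2t,\theta x)$ and $\theta u(t,x)$ solve \eqref{eq}. Lemma
\ref{gain} therefore gives
\[
u(\theta^2\eps,0)\le u(\eps,0)+\alpha+\eta\Big(\frac{3\delta}\eps+5k\mu\eps^2\Big).
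\]
Put $h=(1-\theta^2)\eps$. Then $\eta\le h/\eps$, and $h$ takes all the values in
$(0,\eps^2]$ as $\eta$ varies. Since $5k\eps=1/8$,
\[
u(\eps-h,0)\le u(\eps,0)+\alpha+\Big(\frac\mu8+\frac{3\delta}{\eps^2}\Big)h
\qquad\text{for }0<h\le\eps^2 .
\]
For larger $h$, within the original time interval, the same inequality follows
from the definition of $\delta$. Undoing the dilation gives \eqref{step}.

By lemma \ref{absorb}, $u$ satisfies $\DD(0,128A)$ on $Q_{3/4}$, and
$128A\le10^6k^2\delta$. Semiconvexity on $Q_{1/2}$ is then lemma \ref{box} for
segments, with $\alpha=0$, $\tau=1/4$ and $s=t$.
\end{proof}

The same argument gives Lipschitz regularity in all the variables, also under the
weaker condition \eqref{F2}.

\begin{thm}\label{lip}
Assume \eqref{F0} and \eqref{F2}. Let $u$ be a solution of \eqref{eq} on
$Q_r(t_0,x_0)$, with oscillation $\omega$ there. Then $u$ is Lipschitz on
$Q_{r/4}(t_0,x_0)$, and
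\[
r|\nabla u|+r^2|\partial_tu|\le C\omega\qquad\text{a.e.\ on }Q_{r/4}(t_0,x_0).
\]
The constant $C$ depends only on $k$ and $d$. Under \eqref{F1}, it depends only
on $k$.
\end{thm}

\begin{proof}
We keep the normalizations of the previous proof, with $\omega$ in place of
$\delta$.

\emph{Lower bound in time.} Under \eqref{F1} this is theorem \ref{main}. Under
\eqref{F2}, apply lemma \ref{box} to the box with edges parallel to the axes and
opposite vertices $(1-\eps)x$ and $x$. It lies in $\overline B_1$. Again
$q(\theta x)\le\eta\eps|x|^2/2$, and the vertex $x$ has weight at least
$1-d\eta/\eps$ in $\ell(\theta x)$. Thus \eqref{dil} is replaced by
\[
u(\theta^2t,\theta x)\le u(t,x)+\alpha+\frac{d\eta\omega}\eps
+\eta\mu\Big(2t+\frac\eps2|x|^2\Big).
\]
As before, lemmas \ref{gain} and \ref{absorb} give $\DD(0,C\omega)$ on $Q_{3/4}$.

\emph{Bound in space.} By lemma \ref{box}, $u$ is $C\omega$-semiconvex on
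$Q_{1/2}$ along lines parallel to the axes, and along all lines under \eqref{F1}.
An $m$-semiconvex function on $[-\frac18,\frac18]$ with oscillation at most
$\omega$ has one-sided derivatives at $0$ bounded by $8\omega+m/16$. Hence $u$ is
$L$-Lipschitz in $x$ on $Q_{3/8}$, with $L\le C\omega$.

\emph{Upper bound in time.} Dilate $Q_{3/8}$ to $Q_1$. We check \eqref{step} for
$-u$. If $-u$ satisfies $\DD(\alpha,\mu)$ on the normalized cylinder
$[\eps-2,\eps]\times\overline B_1$, then
\[
u(t,x)\le u(t,\theta x)+\eta L\le u(\theta^2t,\theta x)+\alpha+\eta L+2\eta\mu t
\]
on $[0,\eps]\times\overline B_1$. Lemma \ref{gain} gives
\[
u(\eps,0)\le u(\eps-h,0)+\alpha+\Big(\frac\mu8+\frac L\eps\Big)h
\qquad\text{for }0<h\le\eps^2 .
\]
For larger $h$ we use $\omega\le\omega h/\eps^2$. So \eqref{step} holds with
$A=L/\eps+\omega/\eps^2$. Lemma \ref{absorb} yields $\partial_tu\le C\omega$ on
the original cylinder $Q_{9/32}\supset Q_{1/4}$.
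\end{proof}

\begin{rem}\textbf{Optimality.}
Let $d\ge2$. For $u=\phi(|x|^2+2t)$ with $\phi$ smooth, one has
$\partial_tu=2\phi'$. The eigenvalues of $D^2u$ are $2\phi'$, repeated $d-1$
times, and $2\phi'+4|x|^2\phi''$. By approximation, $u$ solves \eqref{cee} for
every convex nonincreasing $\phi$ (compare \cite{ab}). The solution
$(1-|x|^2-2t)^+$ shows that neither $C^1$ regularity, in $x$ or in $t$, nor an
upper bound on $D^2u$ can hold.

Condition \eqref{F0} alone gives no smoothing. Indeed, for $d=3$ the function
$\phi(|x|^2+2t)$ solves $\partial_tu=\lambda_2(D^2u)$ for every continuous $\phi$.
\end{rem}

Here are three consequences for \eqref{cee}. In all of them $C=10^6$.

\begin{coro}\label{smooth}
Under \eqref{H0}, the function \eqref{rep} is a locally Lipschitz solution of
\eqref{cee} on $(0,\infty)\times\R^d$. For every $(t,x)$ with $t>0$, the function
$u(t,\cdot)$ is $m$-semiconvex on $B_{\sqrt t/2}(x)$, where
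\[
m=\frac Ct\,\sup_{B_{\sqrt t}(x)}\big(u_0-u(t,\cdot)\big).
\]
Moreover $-m\le\partial_tu(t,x)\le0$ whenever this derivative exists.
\end{coro}

\begin{proof}
By theorem \ref{lip}, the solutions of lemma \ref{approx} are locally
equi-Lipschitz for $t>0$. So their limit $u$ is a locally Lipschitz solution.
Apply theorem \ref{main} on $Q_r(t,x)$ and let $r\uparrow\sqrt t$.
\end{proof}

\begin{coro}
A solution of \eqref{cee} on $(-\infty,0)\times\R^d$ such that
$u(t,x)=o(|t|+|x|^2)$ as $|t|+|x|\to\infty$ is convex and independent of time.
\end{coro}

\begin{proof}
Let $r\to\infty$ in theorem \ref{main}.
\end{proof}

The solution $-|x|^2-2t$ shows that this growth condition is sharp. The last
corollary says that a controlled martingale can be sped up at a small cost in
total variation. Dilating its law would not do, since the dilated law may be
singular with respect to the original one.

\begin{coro}
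Let $0<s<t$. For every $\mu\in\M_t$ there is $\nu\in\M_s$ such that
$|\mu(E)-\nu(E)|\le C\log(t/s)$ for all Borel sets $E$.
\end{coro}

\begin{proof}
Let $f$ range over the Lipschitz functions with values in $[0,1]$, and let $u^f$
be given by \eqref{rep} with datum $f$. As $\M_s$ is convex and compact, the
minimax theorem gives
\[
\min_{\nu\in\M_s}\sup_f\int f\,d(\nu-\mu)
=\sup_f\Big(u^f(s,0)-\int f\,d\mu\Big)\le\sup_f\big(u^f(s,0)-u^f(t,0)\big).
\]
By corollary \ref{smooth}, the last term is at most $\int_s^tC\,d\tau/\tau$.
\end{proof}

\section{Exponential decay of nonconvexity}\label{secexp}

From now on we write $g=u_0^{**}$, and we assume \eqref{H0} together with
\begin{equation}\label{H1}
u_0=g\quad\text{on }\{|x|\ge R\}
\end{equation}
for some $R>0$. We let $u$ be any solution of \eqref{vese} or of \eqref{cee} on
$(0,\infty)\times\R^d$ such that $g\le u\le u_0$. For \eqref{cee}, corollary
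\ref{smooth} provides one. Set
\[
\delta_0=\sup(u_0-g)<\infty,\qquad\delta(t)=\sup(u(t,\cdot)-g),
\]
and let $m(t)\in[0,\infty]$ be the least semiconvexity constant of $u(t,\cdot)$.
Each of $\delta$ and $m$ controls the other.

\begin{lem}\label{gap}
One has $\delta(t)\le\frac12R^2m(t)$.
\end{lem}

\begin{proof}
Suppose that $m(t)<\infty$ and let $\beta>0$. The function
\[
w=u(t,\cdot)+\tfrac12m(t)(|\cdot|^2-R^2)-\beta
\]
is convex, lies below $u_0$ in $B_R$, and lies below $g$ near $\partial B_R$. The
function equal to $\max(w,g)$ in $B_R$ and to $g$ elsewhere is thus locally
convex, hence convex. It lies below $u_0$, hence below $g$. So $w\le g$ in $B_R$,
and we let $\beta\to0$.
\end{proof}

For \eqref{cee}, a converse follows from theorem \ref{main}. The next proposition
also covers \eqref{vese}. Its proof does without lemma \ref{gain}, because $u$ is
stationary outside $B_R$.

\begin{prop}\label{global}
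For all $s,T>0$,
\[
m(s+T)\le\Big(\frac{32}T+\frac{4096R^2}{T^2}\Big)\delta(s).
\]
\end{prop}

\begin{proof}
Write $\delta=\delta(s)$. Since $u$ is nonincreasing in time, $g\le u\le g+\delta$
at all times after $s$. For both equations $\partial_tu\le\lambda_1(D^2u)$, so
lemma \ref{box} applies to all segments.

Fix $\alpha>0$ and set $t_n=s+2^{-n-1}T$. Let $m_n$ be the least $m\ge0$ such that
$\DD(\alpha,m)$ holds on $[t_n,s+T]\times\R^d$. This sequence is bounded, because
$u$ is continuous and stationary outside $B_R$. For a given $n$, put
\[
\tau=2^{-n-3}T,\qquad\mu=m_{n+1}+\frac\delta\tau,\qquad
\eps=\min\Big(1,\frac\tau{16R^2}\Big).
\]
Take a point of $[t_n,s+T]\times B_R$ and translate it to $(\tau,0)$. Then $u$
satisfies $\DD(\alpha,\mu)$ on $[-\tau,\tau]\times\R^d$, and is stationary for
$|x|\ge2R$.

Let $0<\eta<\eps$, $\theta=1-\eta$, $t\in[0,\tau]$ and $|x|\le2R$. As $g$ is
convex, \eqref{coarse} holds with $\delta$ in place of $2\delta$. Lemma \ref{box}
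on the segment $[(1-\eps)x,x]$ and \eqref{fine} give
\[
u(t,\theta x)\le\theta u(t,x)+c,\qquad
c:=\eta u(\tau,0)+\alpha+\eta\Big(\frac{2\delta}\eps+2\mu\eps R^2\Big).
\]
Now consider
\[
v(t,x)=\theta^{-1}\big(u(\theta^2t,\theta x)-c\big).
\]
This rescaling preserves gradients, so $v$ solves the same equation as $u$. The
last inequality, at time $\theta^2t$, reads $v(t,x)\le u(\theta^2t,x)$. On the
parabolic boundary of $[0,\tau]\times\overline B_{2R}$ one has
$u(\theta^2t,x)=u(t,x)$. Comparison therefore gives $v(\tau,0)\le u(\tau,0)$. With
$h=(1-\theta^2)\tau\ge\eta\tau$, we deduce
\[
u(\tau-h,0)\le u(\tau,0)+\alpha
+\Big(\frac{2\delta}{\eps\tau}+\frac{2\mu\eps R^2}\tau\Big)h .
\]
This covers $0<h<\eps\tau$. For larger $h$ the inequality follows from
$g\le u\le g+\delta$. Hence
\[
m_n\le\frac{m_{n+1}}8+\frac{3\delta}\tau+\frac{32R^2\delta}{\tau^2}
=\frac{m_{n+1}}8+\Big(\frac{24\cdot2^n}T+\frac{2048\cdot4^nR^2}{T^2}\Big)\delta .
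\]
Iterating gives $m_0\le(32/T+4096R^2/T^2)\delta$. We let $\alpha\to0$ and apply
lemma \ref{box} at time $s+T$.
\end{proof}

Our second main result follows.

\begin{thm}\label{expo}
Let $\lambda=1/(100R^2)$. Then
\[
0\le u(t,\cdot)-u_0^{**}\le\delta_0\,e^{1-\lambda t}\qquad\text{for all }t>0,
\]
and, in the sense of distributions,
\[
D^2u(t,\cdot)\ge-\frac{6\delta_0}{R^2}\,e^{-\lambda t}\,I
\qquad\text{for all }t\ge100R^2 .
\]
\end{thm}

\begin{proof}
Since $\delta(s)\le\delta_0$, proposition \ref{global} extends to $s=0$ if we set
$\delta(0)=\delta_0$. With $T=100R^2$ it gives $m(s+T)\le0.73\,\delta(s)/R^2$. By
lemma \ref{gap},
\[
\delta(s+T)\le0.365\,\delta(s)\le e^{-1}\delta(s).
\]
As $\delta$ is nonincreasing, this proves the first estimate. For $t\ge T$ we then
get $m(t)\le0.73\,e^2\delta_0R^{-2}e^{-\lambda t}$, which proves the second.
\end{proof}

\section{A tilted gradient flow for global minimization}\label{secflow}

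We keep the setting of section \ref{secexp}, and we assume in addition that
$u_0(x)\to+\infty$ as $|x|\to\infty$. The convex function $g$ then grows at least
linearly, and the set $K$ of its minimizers is convex and compact.

These assumptions cover the minimization of any lower semicontinuous
$f:S\to[0,1]$ on a compact set $S\subset B_\rho$. Indeed, take $u_0=f$ on $S$ and
$u_0=1+|x|^2$ elsewhere. The tangent planes of $1+|x|^2$ at points with
$|x|\ge2\rho+1$ are nonpositive on $S$, so \eqref{H1} holds with $R=2\rho+1$.

The flow of \cite{cg} may end at a point of $K$ that does not minimize $u_0$. For
a symmetric double well, for instance, the top of the barrier is a rest point. We
therefore fix $\xi\in\R^d$ and continuous positive functions $\gamma$ and $\eps$,
and consider
\begin{equation}\label{flow}
\dot x(t)\in-\gamma(t)\big(\partial u(t,x(t))-\eps(t)\xi\big),\quad t\ge1,
\qquad x(1)=x_0 .
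\end{equation}
Here $\partial u(t,\cdot)$ is the subdifferential of the semiconvex function
$u(t,\cdot)$. By proposition \ref{global}, $m(t)$ is bounded for $t\ge1$. So
$\partial u$ is upper semicontinuous in $(t,x)$, with nonempty compact convex
values, and \eqref{flow} has a local absolutely continuous solution
\cite[Chapter 2]{auc}. It is unique by semiconvexity and Gronwall's lemma.

\begin{thm}\label{minim}
Assume that
\[
\eps(t)\to0,\qquad\frac{e^{-\lambda t}}{\eps(t)}\to0,\qquad
\int_1^\infty\gamma(t)\eps(t)\,dt=\infty,
\]
as is the case for $\gamma=1$ and $\eps(t)=1/t$. Then for almost every
$\xi\in\R^d$ there is a global minimizer $x^*$ of $u_0$ such that, for every
$x_0$, the solution of \eqref{flow} exists for all $t\ge1$ and converges to $x^*$.
\end{thm}

\begin{proof}
The support function of $K$ is differentiable at almost every $\xi$. For such a
$\xi$, the function $\xi\cdot x$ has a unique maximizer $x^*$ on $K$. Set
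\[
H_\eps(x)=g(x)-g(x^*)+\eps\,\xi\cdot(x^*-x).
\]
We claim that for every $\rho>0$ there is $c>0$ such that, for all small $\eps>0$,
\begin{equation}\label{sharp}
H_\eps(x)\ge c\,\eps\,|x-x^*|\qquad\text{whenever }|x-x^*|\ge\rho .
\end{equation}
On the sphere $|x-x^*|=\rho$, the function $\xi\cdot(x^*-x)$ has a positive lower
bound near $K$, and $g-g(x^*)$ has one on the rest of the sphere. This proves
\eqref{sharp} on the sphere. It extends outside because $H_\eps$ is convex and
vanishes at $x^*$.

Next we show that $x^*$ minimizes $u_0$. For small $\eps$, the function
$u_0(x)-\eps\,\xi\cdot x$ is lower semicontinuous and coercive, so it has a
minimizer $x_\eps$. A function and its convex envelope have the same infimum.
Hence $u_0(x_\eps)=g(x_\eps)$ and $H_\eps(x_\eps)\le0$. By \eqref{sharp},
$x_\eps\to x^*$ as $\eps\to0$. Lower semicontinuity gives
$u_0(x^*)\le g(x^*)=\inf u_0$. In particular $u(t,x^*)=g(x^*)$ for all $t$.

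Now let $p\in\partial u(t,x)$ and put $R'=(R+|x^*|)/2$. Then
\[
p\cdot(x-x^*)\ge g(x)-g(x^*)-R'm(t)|x-x^*| .
\]
For $|x|\le R$ this follows from semiconvexity and from $u\ge g$. For $|x|>R$ it
holds because $p\in\partial g(x)$. So $r(t)=|x(t)-x^*|$ satisfies, almost
everywhere,
\begin{equation}\label{lyap}
r\dot r\le-\gamma(t)\big(H_{\eps(t)}(x(t))-R'm(t)\,r\big).
\end{equation}
Since $H_\eps(x)\ge-\eps|\xi||x-x^*|$, the solution stays bounded on bounded
intervals and is global.

Finally, fix $\rho>0$. By theorem \ref{expo}, $m(t)=o(\eps(t))$. For large $t$,
\eqref{sharp} and \eqref{lyap} therefore give $\dot r\le-\frac c2\gamma\eps$
whenever $r\ge\rho$. As $\int\gamma\eps=\infty$, the function $r$ eventually stays
below $\rho$. Since $\rho$ is arbitrary, $x(t)\to x^*$.
\end{proof}

\begin{rem}\textbf{An exponential rate.}
Suppose that the set $M$ of minimizers of $u_0$ is finite and that
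$u_0-\min u_0\ge a\dist(\cdot,M)^2$ for some $a>0$. Then $K$ is the convex hull of
$M$, and $g-\min g\ge a\dist(\cdot,K)^2$. Since $K$ is a polytope,
$\xi\cdot(x^*-y)\ge b|x^*-y|$ on $K$ for some $b>0$. With $D=\dist(x,K)$, we get
\[
H_\eps(x)\ge aD^2+\eps\big(b|x-x^*|-(b+|\xi|)D\big)\ge\eps b|x-x^*|-C'\eps^2,
\]
where $C'=(b+|\xi|)^2/(4a)$. Choose $\eps(t)=e^{-\lambda t/2}$ and $\gamma=1/\eps$.
For large $t$, \eqref{lyap} gives $\dot r\le-b/4$ whenever $r\ge2C'\eps/b$. Hence
$|x(t)-x^*|=O(e^{-\lambda t/2})$. The exponent depends neither on the dimension
nor on the height of the barriers of $u_0$.
\end{rem}

\end{document}
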